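\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\a{\alpha}
\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cE{{\mathcal E}}
\def\tc{t_{\rm cov}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{A short proof of the cover time formula\\ for random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper, Frieze and Pegden found the asymptotic cover time of the random subgraph $Q_{n,p}$ of the $n$-vertex hypercube. We give a short, self-contained proof that uses only expected hitting times. It applies whenever $Q_{n,p}$ is connected with high probability.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ has vertex set $V=\{0,1\}^d$, where $n=2^d$, and two vertices are adjacent if they differ in one coordinate. Keeping each edge with probability $p$, independently of the others, gives the random graph $Q_{n,p}$. Its connectivity threshold is $p=1/2$, by work of Burtin \cite{Burtin} and of Erd\H{o}s and Spencer \cite{ES}. Bollob\'as \cite{Bo} proved the corresponding hitting time theorem; see \cite{DK} for a short proof.

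For a connected graph $G$, let $\tc(G)$ be the expected number of steps that a simple random walk needs to visit all vertices, from the worst starting vertex. Matthews \cite{Matt2} showed that $\tc(Q_n)\sim n\log n$. Write $p=\frac12(1+\e)$, where $0<\e\le1$. Cooper, Frieze and Pegden \cite{CFP} determined $\tc(Q_{n,p})$ asymptotically when $d\e\ge\theta\log d$ for a constant $\theta>0$. Their proof is based on the first visit time lemma. To apply it they bound the conductance, using Harper's inequality and results on supercritical percolation \cite{AKS,EKK}, and they estimate the number of returns within the mixing time. Their lower bound is a second moment argument on graphs with a contracted pair of vertices.

We prove their theorem, in a slightly wider range, without any of these steps.

\begin{theorem}\label{TH1}
Let $p=\frac12(1+\e)\le 1$, where $d\e\to\infty$. Then w.h.p.\ $Q_{n,p}$ is connected and
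\[
\tc(Q_{n,p})=(1+o(1))\left(\frac{p}{\log 2}\log\frac{2p}{2p-1}\right)n\log n.
\]
In particular, this holds for $p\ge\frac12(1+\theta\log d/d)$, for any constant $\theta>0$.
\end{theorem}

\noindent{\bf Remarks.}
The hypothesis cannot be weakened. If $d\e$ is bounded, then the number of isolated vertices with even coordinate sum is binomial with mean $\frac12(1-\e)^d=\Omega(1)$, so $Q_{n,p}$ is disconnected with probability bounded away from zero.

The main step is Proposition \ref{hit}, which says that the expected time to hit a vertex $v$ is asymptotic to its expected return time. We obtain this by comparing $Q_{n,p}$ with the full cube along paths of length five.

Several ingredients have precedents. The first moment calculation that gives the constant, the role of the vertices of degree about $d\e$, and the separation of low degree vertices come from \cite{CFP}. Comparison of Dirichlet forms along paths is the method of Diaconis and Saloff-Coste \cite{DSC}. Short paths around missing parts of a cube appear in H{\aa}stad, Leighton and Newman \cite{HLN}, and McDiarmid, Scott and Withers \cite{MSW} study the components of $Q_{n,p}$ by first connecting its high degree vertices. Jonasson \cite{Jon} approached the cover time of $G_{n,p}$ through hitting times. Von Luxburg, Radl and Hein \cite{LRH} proved estimates like Proposition \ref{hit} for other random graphs; their general bound needs a large minimum degree, whereas ours may equal one.

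\paragraph{Notation.}
We write $G=Q_{n,p}$ and $m=|E(G)|$. The degree $d_v$ and the neighbourhood $N(v)$ refer to $G$, while distances are measured in $Q_n$. The unit vectors are $e_1,\dots,e_d$, and vertices are added modulo 2. For $f:V\to\mathbb R$, a nonempty set $S\subseteq V$ and a subgraph $F$ of $Q_n$, put
\[
\av fS=\frac1{|S|}\sum_{x\in S}f(x),\qquad \cE_F(f)=\sum_{xy\in E(F)}(f(x)-f(y))^2.
\]
Let $\tau_v$ be the first time $t\ge0$ at which the walk is at $v$. Let $H(u,v)=\E_u\tau_v$, where the subscript gives the starting vertex.

Logarithms are natural, implied constants are absolute, and $d$ is assumed large. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $d\to\infty$.

\section{Background to the proof}

\subsection{From hitting times to cover times}

Both parts of the following lemma are classical in substance. Part (a) uses the argument for lifetimes that are ``new better than used in expectation'' (see \cite{BP}), and part (b) is Matthews' lower bound \cite{Matt1}. We include the proofs.

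\begin{lemma}\label{cover}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}[(a)]
\item If $H(u,v)\le h_v$ for all $u,v$, then for every integer $t\ge0$,
\[
\tc(G)\le t+\sum_{v}h_ve^{-t/h_v}.
\]
\item If $H(u,v)\ge h\ge 0$ for all distinct $u,v$ in a nonempty set $A$, then $\tc(G)\ge h\log|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $u,v$ and let $r(t)=\E_u(\tau_v-t)^+$. By the Markov property at time $t$,
\[
r(t)\le h_v\Pr_u(\tau_v>t)=h_v\bigl(r(t)-r(t+1)\bigr).
\]
Thus $r(t+1)\le(1-1/h_v)r(t)$. Since $r(0)\le h_v$, we get $r(t)\le h_ve^{-t/h_v}$. Now take expectations in $\max_v\tau_v\le t+\sum_v(\tau_v-t)^+$.

(b) Start the walk in $A$, and list the other vertices of $A$ as $v_1,\dots,v_{|A|-1}$, in a uniformly random order independent of the walk. Put $T_0=0$ and $T_k=\max_{i\le k}\tau_{v_i}$. By symmetry, $v_k$ is still unvisited at time $T_{k-1}$ with probability $1/k$. In that case the walk is at another vertex of $A$ at time $T_{k-1}$, and needs at least $h$ further steps in expectation to reach $v_k$. So $\E(T_k-T_{k-1})\ge h/k$, and we sum over $k<|A|$.
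\end{proof}

\subsection{Three properties of $Q_{n,p}$}

Call a vertex $v$ \emph{low} if $d_v<d/20$, and \emph{high} otherwise. A \emph{detour} for an edge $xy$ of $Q_n$, where $y=x+e_k$, is a path
\begin{equation}\label{detour}
x,\quad x+e_i,\quad x+e_i+e_j,\quad y+e_i+e_j,\quad y+e_j,\quad y
\end{equation}
with $i,j,k$ distinct. Its five steps have directions $i,j,k,i,j$.

There is an absolute constant $c>0$ such that, when $d\e\to\infty$, the graph $G$ w.h.p.\ has the following properties.
\begin{enumerate}[P1.]
\item {\sc Degrees.} No vertex is isolated, and $2m\sim ndp$.
\item {\sc Low vertices.} Any two low vertices are at distance at least three.
\item {\sc Detours.} Every edge of $Q_n$ with two high ends has at least $cd^2$ detours in $G$.
\end{enumerate}
These follow from binomial tail bounds, as we check in Section \ref{props}. For the rest of this section $G$ is a fixed graph satisfying P1--P3.

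\subsection{Comparison with the full cube}

The next lemma transfers a function on $G$ to the full cube, changing it only at the low vertices.

\begin{lemma}\label{compare}
Given $f:V\to\mathbb R$, let $g(x)=f(x)$ for high $x$, and $g(x)=f(x+e_1)$ for low $x$. Then $\cE_{Q_n}(g)=O(\cE_G(f))$.
\end{lemma}

\begin{proof}
Let $F$ be the subgraph of $Q_n$ induced by the high vertices. If $\gamma$ is a detour for $xy\in E(F)$, then $(f(x)-f(y))^2\le5\cE_\gamma(f)$ by Cauchy--Schwarz. Average this over the detours for $xy$ that lie in $G$, and sum over $xy$. A given edge belongs to at most $10d^2$ detours in all, since a detour is determined by the position of this edge in it, the orientation of the edge, and the other two directions. So P3 gives
\[
\cE_F(f)\le\frac{5\cdot10d^2}{cd^2}\,\cE_G(f)=\frac{50}c\,\cE_G(f).
\]

Every other edge of $Q_n$ joins a low vertex $x$ to a vertex $x+e_i$, which is high by P2. For $i=1$ this edge contributes nothing to $\cE_{Q_n}(g)$. For $i\ne1$ it contributes
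\[
(f(x+e_1)-f(x+e_i))^2\le2\cE_\beta(f),
\]
where $\beta$ is the path $x+e_1,\ x+e_1+e_i,\ x+e_i$. By P2 this path lies in $F$. An edge belongs to at most two such paths: one of its ends must be at distance one from $x$, each end has at most one low vertex at distance one, and the paths for a fixed $x$ are edge-disjoint. Hence $\cE_{Q_n}(g)\le\cE_F(f)+4\cE_F(f)$.
\end{proof}

On the full cube, averages over small sets are close to the overall average. The following is a standard Fourier calculation, given in Section \ref{fourier}.

\begin{lemma}\label{cube}
If $g:V\to\mathbb R$ and $S\subseteq V$ with $1\le|S|\le d$, then
\[
\bigl(\av gS-\av gV\bigr)^2\le\frac{3}{d|S|}\,\cE_{Q_n}(g).
\]
\end{lemma}

\subsection{The hitting times}

\begin{proposition}\label{hit}
The graph $G$ is connected, and there is $\eta=O(d^{-1/2})$ such that
\begin{align}
H(u,v)&\le(1+\eta)\,2m/d_v&&\text{for all }u,v,\label{Hup}\\
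H(u,v)&\ge(1-\eta)\,2m/d_v&&\text{for all distinct non-adjacent }u,v.\label{Hlow}
\end{align}
\end{proposition}

\begin{proof}
If $f$ is the indicator of a component of $G$, then $\cE_G(f)=0$, so the function $g$ of Lemma \ref{compare} is constant. Thus all high vertices lie in one component. By P1 and P2 every low vertex has a high neighbour, so $G$ is connected.

Now fix $v$, and put
\[
f(u)=H(u,v),\qquad M=\max_uf(u),\qquad a=2m/d_v.
\]
The expected return time to $v$ is $a$, so conditioning on the first step gives
\begin{equation}\label{step}
1+\av f{N(u)}=\begin{cases}f(u),&u\ne v,\\ a,&u=v.\end{cases}
\end{equation}
In particular $M\ge a-1$. As $a\ge n/d$, we have $a\le2M$ and $M\ge\sqrt d$. Since $f(v)=0$, equation \eqref{step} also gives
\[
\cE_G(f)=\sum_ud_uf(u)\bigl(f(u)-\av f{N(u)}\bigr)=\sum_{u\ne v}d_uf(u)\le2mM.
\]

Let $g$ be obtained from $f$ as in Lemma \ref{compare}. Suppose that $u$ is high or that $u=v$. In both cases $d_u\ge d_v/20$, so Lemmas \ref{compare} and \ref{cube} give
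\[
\bigl(\av g{N(u)}-\av gV\bigr)^2=O\left(\frac{mM}{d\,d_u}\right)=O\left(\frac{aM}d\right)=O\left(\frac{M^2}d\right).
\]
The functions $f$ and $g$ take values in $[0,M]$ and agree at high vertices. By P2, a low vertex has no low neighbour, and a high vertex has at most one among its $d/20$ or more neighbours. So $|\av f{N(u)}-\av g{N(u)}|\le20M/d$, and therefore
\[
\av f{N(u)}=\av gV+O(M/\sqrt d).
\]
Subtracting the case $u=v$ and using \eqref{step}, we find that
\begin{equation}\label{high}
f(u)=a+O(M/\sqrt d)\qquad\text{for all high }u\ne v.
\end{equation}

If $u\ne v$ is low, then all its neighbours are high and $f(u)=1+\av f{N(u)}$. As $1\le M/\sqrt d$, the estimate \eqref{high} extends to $u$ when $v\notin N(u)$. When $v\in N(u)$ its upper bound still extends, because $f(v)=0$. Maximising over $u$ gives $M\le a+O(M/\sqrt d)$, and so $M=O(a)$. All the error terms are thus $O(a/\sqrt d)$, which proves \eqref{Hup} and \eqref{Hlow}.
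\end{proof}

\section{The cover time. Proof of Theorem \ref{TH1}}

\subsection{Outline}

Put
\[
\a=\log\frac{2p}{2p-1}=\log\frac{1+\e}{\e}\ge\log2,\qquad \mu=d\e\to\infty.
\]
Since $2m\sim ndp$ and $d=\log n/\log2$, it is enough to show that w.h.p.\ $\tc(G)\sim2m\a$.

Both bounds come from one identity. Let $Y$ be binomial with parameters $d$ and $\e$, so that $Y$ has mean $\mu$ and variance at most $\mu$. For every vertex $v$ and $0\le j\le d$,
\begin{equation}\label{tilt}
n\,\Pr(d_v=j)=\binom dj(1+\e)^j(1-\e)^{d-j}=e^{\a j}\,\Pr(Y=j).
\end{equation}
This shows that $\sum_ve^{-\a d_v}$ has mean one, which is what Lemma \ref{cover}(a) needs. It also provides roughly $e^{\a\mu}$ vertices of degree close to $\mu$, to which we apply Lemma \ref{cover}(b).

\subsection{The upper bound}

Let $Z=\sum_{v:\,d_v\ge1}e^{-\a d_v}/d_v$. By \eqref{tilt} and Chebyshev's inequality,
\[
\E Z=\sum_{j\ge1}\frac{\Pr(Y=j)}j\le\Pr(Y<\mu/2)+\frac2\mu\le\frac6\mu.
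\]
So w.h.p.\ $Z\le\mu^{-1/2}$. By \eqref{Hup}, w.h.p.\ we may apply Lemma \ref{cover}(a) with $h_v=(1+\eta)2m/d_v$ and $t=\lceil(1+\eta)2m\a\rceil$. This gives
\[
\tc(G)\le1+(1+\eta)\,2m(\a+Z)=(1+o(1))\,2m\a.
\]

\subsection{The lower bound}

Let $A$ be the set of vertices $v$ with even coordinate sum and $|d_v-\mu|\le\mu^{2/3}$. No edge of $Q_n$ joins two of the $n/2$ even vertices, so their degrees are independent and $|A|$ is binomial. By \eqref{tilt} and Chebyshev's inequality,
\[
\E|A|\ge\tfrac12\,e^{\a(\mu-\mu^{2/3})}\,\Pr\bigl(|Y-\mu|\le\mu^{2/3}\bigr)\ge\tfrac14\,e^{\a(\mu-\mu^{2/3})}\to\infty.
\]
Hence w.h.p.\ $|A|\ge\frac12\E|A|$, and so $\log|A|\ge(1-o(1))\a\mu$. The vertices of $A$ are pairwise non-adjacent, so \eqref{Hlow} and Lemma \ref{cover}(b) give, w.h.p.,
\[
\tc(G)\ge(1-\eta)\,\frac{2m}{\mu+\mu^{2/3}}\,\log|A|\ge(1-o(1))\,2m\a.
\]
This proves Theorem \ref{TH1}.\qed

\section{Appendix: The remaining estimates}

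We use Hoeffding's inequality \cite{Hoef}: if $B$ is binomial with $L$ trials and success probability at least $\rho$, then $\Pr(B\le\rho L-\lambda)\le e^{-2\lambda^2/L}$ for $\lambda\ge0$.

\subsection{Proofs of P1--P3}\label{props}

\paragraph{Degrees.}
The expected number of isolated vertices is $(1-\e)^d\le e^{-d\e}=o(1)$. The number of edges is binomial with mean $ndp/2\to\infty$, so w.h.p.\ $2m\sim ndp$.

\paragraph{Low vertices.}
Two distinct vertices meet at least $2d-1$ edges of $Q_n$. If both are low, then fewer than $d/10$ of these edges are kept. As $p\ge1/2$, this has probability at most
\[
\exp\left(-\frac{2(0.9d-0.5)^2}{2d-1}\right)\le e^{1-0.81d}.
\]
There are at most $d^22^d$ pairs at distance one or two. Since $\log2<0.7$, a union bound gives P2.

\paragraph{Detours.}
Fix an edge $xy$ of $Q_n$, with $y=x+e_k$, and expose the edges at $x$ and at $y$. Suppose that both vertices are high, and let $\ell=\lfloor d/50\rfloor$. Since $d/20-1\ge2\ell$, we can choose disjoint sets $I,J\subseteq\{1,\dots,d\}\setminus\{k\}$ of size $\ell$ such that $x+e_i\in N(x)$ for $i\in I$, and $y+e_j\in N(y)$ for $j\in J$.

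For $(i,j)\in I\times J$, the first and last edges of \eqref{detour} are present, and the three middle edges are unexposed. Each middle edge determines $\{i,j\}$, and hence $(i,j)$, so these $\ell^2$ triples of edges are disjoint. The number of these detours that lie in $G$ is therefore binomial with $\ell^2$ trials and success probability $p^3\ge1/8$. It is less than $\ell^2/16$ with probability at most $e^{-\ell^2/128}=e^{-\Omega(d^2)}$. A union bound over the $d2^{d-1}$ edges of $Q_n$ gives P3.

\subsection{Proof of Lemma \ref{cube}}\label{fourier}

For $I\subseteq\{1,\dots,d\}$ let $\chi_I(x)=(-1)^{\sum_{i\in I}x_i}$. Write $g=\sum_I\hat g_I\chi_I$ and $s_I=\av{\chi_I}S$. Then $|s_I|\le1$, and by orthogonality
\[
\cE_{Q_n}(g)=2n\sum_I|I|\,\hat g_I^{\,2},\qquad\sum_Is_I^2=\frac n{|S|}.
\]
By Cauchy--Schwarz,
\[
\bigl(\av gS-\av gV\bigr)^2=\Bigl(\sum_{I\ne\emptyset}\hat g_Is_I\Bigr)^2\le\cE_{Q_n}(g)\sum_{I\ne\emptyset}\frac{s_I^2}{2n|I|}.
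\]
The sets with $|I|\ge d/4$ contribute at most $2/(d|S|)$ to the last sum. By Hoeffding's inequality there are at most $ne^{-d/8}$ other sets, and they contribute at most $e^{-d/8}\le1/d^2\le1/(d|S|)$.\qed

\end{document}
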